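\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{examples}[thm]{Examples}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hb}{\overline{\mathbb{H}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{An infinite-dimensional cone of classical L\'evy laws\\ is freely selfdecomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The normal distribution is known to be infinitely divisible, and even selfdecomposable, with respect to free additive convolution. We prove that free selfdecomposability holds throughout an infinite-dimensional class of classically infinitely divisible laws which is closed under \emph{classical} convolution. The laws in this class have an arbitrary Gaussian part and a L\'evy density $\kappa(x)/x^2$, where $-\kappa'(x)/x$ is completely monotone on either side of the origin. Examples include the symmetric normal inverse Gaussian laws, the Student laws with at least one degree of freedom, the stable and tempered stable laws of index at least one, and all convolutions of these. The proof expresses the Voiculescu transform as an average of the derivative of the classical L\'evy exponent along a complex quantile curve. The same formula identifies the free L\'evy measure of the normal distribution. Multiplied by $x^2$, it is the limiting eigenvalue distribution of the symmetric Gaussian $N\times N$ matrix with variances $1/\max(i,j)-1/N$.
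\end{abstract}

\section{Introduction}

Classical and free probability have parallel theories of infinite divisibility, linked by the bijection of Bercovici and Pata \cite{BP99}. The bijection matches L\'evy-Khintchine data, and it gives no reason why one and the same distribution should be infinitely divisible in both senses. Yet this happens for the normal distribution. The purpose of this paper is to find a condition on the classical L\'evy measure which forces it to happen, and to explain the mechanism.

We first fix notation. For a probability measure $\mu$ on $\R$ and $z$ in the upper half-plane $\C^+$, put
\[
G_\mu(z)=\int_\R\frac{\mu(dx)}{z-x},\qquad F_\mu(z)=\frac{1}{G_\mu(z)}.
\]
The map $F_\mu$ has a right inverse on a truncated cone around the positive imaginary axis. The Voiculescu transform and the free cumulant transform are
\[
\varphi_\mu(z)=F_\mu^{-1}(z)-z,\qquad \calC_\mu(w)=w\,\varphi_\mu(1/w),
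\]
and both are additive under the free convolution $\boxplus$. The class $I(\boxplus)$ of freely infinitely divisible (FID) laws was described by Bercovici and Voiculescu \cite{BV93}.

\begin{thm}\label{thm:BV}
A probability measure $\mu$ is FID exactly when $\varphi_\mu$ extends analytically to $\C^+$ with $\im\varphi_\mu\le0$. In that case
\begin{equation}\label{eq:LK}
\varphi_\mu(z)=b+\int_\R\Big(\frac1{z-x}+\frac{x}{1+x^2}\Big)\varrho(dx),\qquad(z\in\C^+),
\end{equation}
for a unique real number $b$ and a unique measure $\varrho$ with $\int(1+x^2)^{-1}\varrho(dx)<\infty$.
\end{thm}

The measure $x^{-2}\varrho(dx)$ on $\R\setminus\{0\}$ is the \emph{free L\'evy measure} of $\mu$. Following Barndorff-Nielsen and Thorbj{\o}rnsen \cite{BNT02}, we call $\mu$ \emph{freely selfdecomposable} (FSD), and write $\mu\in L(\boxplus)$, if for each $c$ in $(0,1)$ the dilation of $\mu$ by $c$ is a free convolution factor of $\mu$. Such laws are FID, and they are unimodal \cite{HT16}. Hasebe, Sakuma and Thorbj{\o}rnsen gave the following criterion \cite[Theorem~2.7]{HST}.

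\begin{thm}\label{thm:HST}
A probability measure $\mu$ is FSD exactly when $\calC_\mu$ extends analytically to the lower half-plane $\C^-$ with $\im\calC_\mu'\le0$.
\end{thm}

Belinschi, Bo\.zejko, Lehner and Speicher \cite{BBLS} discovered that the normal distribution is FID, and Theorem~\ref{thm:HST} was used in \cite{HST} to show that it is FSD. Hasebe and Ueda \cite{HU23} then proved that its measure $\varrho$ has a real analytic density, decreasing on $(0,\infty)$, and they determined the asymptotics of this density.

Hasebe \cite{Has14} asked which classically infinitely divisible laws are FID. Positive answers are known for many gamma, inverse gamma and Student laws \cite{Has14}, for the logistic and some Meixner laws \cite{BH13}, and for certain scale mixtures \cite{AH16,Has16}. Less is known about free selfdecomposability; see the list in \cite{HST}, which contains the Student law with three degrees of freedom \cite{HS17}. These results rest on a first order differential equation for $G_\mu$ or on a special form of the density. Neither feature survives classical convolution.

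Our hypothesis is instead linear in the classical L\'evy measure. Let $\calM$ be the class of classically infinitely divisible laws, with arbitrary drift and Gaussian part, whose L\'evy measure has the form
\begin{equation}\label{eq:class}
\frac{\kappa(x)}{x^2}\,dx,\qquad\text{where}\quad j(x):=-\frac{\kappa'(x)}{x}\quad\text{is completely monotone in $|x|$ on each half-line.}
\end{equation}
In other words, $\kappa\ge0$ is of class $C^1$ away from $0$, and $x\mapsto j(x)$ and $x\mapsto j(-x)$ are completely monotone on $(0,\infty)$. The characteristic triplets of these laws form a convex cone. Hence $\calM$ is closed under classical convolution and convolution powers, and it is also closed under affine maps. Its members are classically selfdecomposable.

\begin{examples}\label{ex}
\begin{enumerate}[\rm(i)]
\item The normal laws ($\kappa=0$) and the Cauchy laws ($\kappa$ constant) belong to $\calM$.

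\item Let $(X_r)$ be a centered L\'evy process of finite variance with completely monotone jumps, that is, with a L\'evy density $j$ as in \eqref{eq:class}. Then the law of
\[
\int_1^\infty\frac{dX_r}{r}
\]
belongs to $\calM$. Indeed its L\'evy density is $\int_1^\infty r\,j(rx)\,dr$, so that $\kappa(x)=\int_x^\infty y\,j(y)\,dy$ for $x>0$, and similarly for $x<0$. Brownian motion gives the normal law.

\item A symmetric normal inverse Gaussian law \cite{BN97} has $\kappa(x)=c|x|K_1(m|x|)$ with $c,m>0$. Here $j(x)=cmK_0(m|x|)$ is completely monotone in $|x|$.

\item If $\kappa$ itself is completely monotone in $|x|$ on each half-line, then \eqref{eq:class} holds, since products of completely monotone functions are completely monotone. This covers the stable laws of index $\alpha\in[1,2)$ with any skewness, where $\kappa(x)=c_\pm|x|^{1-\alpha}$. It also covers the tempered stable laws of Rosi\'nski \cite{Ros07} with these indices.

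\item By Grosswald's formula \cite{Gro76}, a suitable dilation of the Student law with $d$ degrees of freedom has the L\'evy density
\[
\frac1{|x|}\int_0^\infty e^{-|x|y}n(y)\,dy,\qquad n(y)=\frac{2}{\pi^2y\,\big(J_{d/2}(y)^2+Y_{d/2}(y)^2\big)}.
\]
For $d\ge1$ the function $n$ is non-decreasing \cite[\S13.74]{Wat}. Hence $\kappa(x)=n(0+)+\int_0^\infty e^{-|x|y}\,dn(y)$, and (iv) applies.
\end{enumerate}
\end{examples}

Our main result (Theorem~\ref{main} below) is the inclusion
\[
\calM\subseteq L(\boxplus).
\]
More precisely, the free L\'evy measure of a law in $\calM$ has a density $\widetilde\kappa(x)/x^2$, where $\widetilde\kappa$ is unimodal with mode $0$, just as $\kappa$ is. The case $\kappa=0$ gives back the results of \cite{BBLS,HST} for the normal law and the monotonicity found in \cite{HU23}. We know of no earlier infinite-dimensional family of FID laws that is closed under classical convolution.

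The proof uses no formula for the density and no differential equation for $G_\mu$. Write
\begin{equation}\label{eq:psi}
\int_\R e^{-itx}\mu(dx)=e^{-\psi(t)},\qquad(t\ge0),
\end{equation}
and call $\psi$ the \emph{exponent} of $\mu$. We regard $e^{-st-\psi(t)}dt$ as a complex probability distribution, after normalization, and we follow its quantile function into the complex plane. The resulting curve carries a true probability distribution, and $\varphi_\mu$ is the average of $-i\psi'$ over it (Theorem~\ref{repr}). Everything then depends on keeping the curve in the right half-plane. We do this by comparing its curvature with its total turning at a point of contact with the imaginary axis.

For the normal law, the equation of the curve turns out to be the self-consistent equation of a random matrix. This identifies $\varrho$ as an explicit limiting eigenvalue distribution (Theorem~\ref{normal}). It also reduces the theorem of \cite{BBLS} to the inequality $1/\max(x,y)\ge1$ on the unit square.

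Several ideas come from earlier work. Proving free infinite divisibility by extending $F_\mu$ to a bijection onto $\C^+$ goes back to \cite{BBLS,AH13}. The turning of the tangent is computed with Hopf's secant argument \cite{Hopf}. The inequality \eqref{eq:key} says that $t\psi'-\psi$ is a Rogers function, a notion from the fluctuation theory of processes with completely monotone jumps \cite{Rog83,Kw19}.

Section~\ref{sec:curves} constructs the quantile curves for a dense set of laws and establishes the formula for the Voiculescu transform. Two technical lemmas from that section are proved in the appendix. Section~\ref{sec:main} contains the main theorem and its consequences, and Section~\ref{sec:normal} treats the free L\'evy measure of the normal distribution.

\section{A representation of the Voiculescu transform in terms of complex quantile curves}\label{sec:curves}

Let $\HH=\{t\in\C\mid\re t>0\}$. We call a function \emph{elementary} if it has the form
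\begin{equation}\label{eq:elem}
\psi(t)=\frac a2t^2+i\eta t+\sum_{k=1}^n\frac{c_k\,t}{\zeta_k}\log(1+\zeta_kt),
\qquad a>0,\quad\eta\in\R,\quad c_k>0,\quad\zeta_k\in\HH,
\end{equation}
where $n\ge0$ and $\log$ is the principal branch. The following lemma, proved in the appendix, reduces our problem to such functions.

\begin{lem}\label{lem:approx}
Every elementary function is the exponent of an infinitely divisible law. Every law in $\calM$ is a weak limit of laws with elementary exponents.
\end{lem}

For the rest of this section we fix a law $\mu$ with an elementary exponent $\psi$. Choose $\delta>0$ smaller than all the numbers $\re(1/\zeta_k)$. Then $\psi$ is analytic on $\HH_\delta=\{t\mid\re t>-\delta\}$, and $\psi(0)=0$. On the closed half-plane $\Hb$ the function $\psi''$ is bounded, and
\begin{equation}\label{eq:growth}
\psi(t)=\tfrac a2t^2+O(|t|\log|t|),\qquad\psi'(t)=at+O(\log|t|),\qquad(|t|\to\infty).
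\end{equation}
For $t$ in $\Hb\setminus\{0\}$ we have
\[
\frac{\psi(t)}t=\frac a2t+i\eta+\sum_kc_k\int_0^1\frac{dr}{1/t+r\zeta_k},
\qquad
\psi'(t)-\frac{\psi(t)}t=\frac a2t+\sum_k\frac{c_k}{1/t+\zeta_k}.
\]
Taking real parts, we obtain
\begin{equation}\label{eq:key}
\re\psi'(t)\ge\re\frac{\psi(t)}{t},\qquad(t\in\Hb\setminus\{0\}),
\end{equation}
and
\begin{equation}\label{eq:pos}
\re\psi'(t)\ge a\re t,\qquad(t\in\Hb).
\end{equation}
Now define
\[
\ell(s,t)=\int_0^\infty e^{-sx-\psi(t+x)+\psi(t)}\,dx,\qquad L(s)=\ell(s,0),\qquad(s\in\C,\ t\in\HH_\delta).
\]
Since $(is-x)^{-1}=-i\int_0^\infty e^{-st-itx}dt$ for $s$ in $\HH$, we have
\begin{equation}\label{eq:GL}
G_\mu(is)=-iL(s),\qquad(s\in\HH).
\end{equation}
In particular $\re L>0$ on $\HH$. We denote by $\Omega$ the connected component of $\{s\in\C\mid\re L(s)>0\}$ that contains $\HH$. The next lemma is also proved in the appendix.

\begin{lem}\label{lem:ell}
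\begin{enumerate}[\rm(i)]
\item The function $\ell$ is analytic on $\C\times\HH_\delta$, and
\begin{equation}\label{eq:ell}
\partial_t\ell(s,t)=\big(s+\psi'(t)\big)\ell(s,t)-1.
\end{equation}
\item For each $b\ge0$ there is a constant $C_b$ such that, with $A=s+\psi'(t)$,
\[
|\ell(s,t)|\le C_b\quad\text{and}\quad|A|\,|A\,\ell(s,t)-1|\le C_b,\qquad(\re s\ge-b,\ t\in\Hb).
\]
\item For each compact set $B\subset\C$ there is $R>0$ such that
\[
\re\big(2t\,\ell(s,t)\big)\ge1/a,\qquad(s\in B,\ t\in\Hb,\ |t|\ge R).
\]
If $s\in B$ and a solution of $\gamma'=\ell(s,\gamma)$ enters the region $W=\{t\in\HH\mid\re(t^2)>R^2\}$, then it exists and stays in $W$ at all later times, and $\gamma(v)^2/v\to2/a$ as $v\to\infty$.
\end{enumerate}
\end{lem}

For $s$ in $\Omega$, the \emph{quantile curve} $\gamma_s$ is the maximal solution in $\HH_\delta$, for real times $v\ge0$, of
\[
\gamma_s'(v)=\ell(s,\gamma_s(v)),\qquad\gamma_s(0)=0.
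\]
We drop the subscript when $s$ is fixed. From \eqref{eq:ell} we get
\begin{equation}\label{eq:second}
\gamma''=\big(s+\psi'(\gamma)\big)(\gamma')^2-\gamma',
\end{equation}
and therefore
\begin{equation}\label{eq:first}
\gamma'(v)=L(s)\exp\big(s\gamma(v)+\psi(\gamma(v))-v\big).
\end{equation}
Integrating once more gives
\begin{equation}\label{eq:quantile}
\frac1{L(s)}\int_0^{\gamma(v)}e^{-st-\psi(t)}\,dt=1-e^{-v},
\end{equation}
which explains the name. By \eqref{eq:first} and \eqref{eq:quantile}, $\gamma$ is injective and $\gamma'$ never vanishes. The following lemma is the heart of the proof.

\begin{lem}\label{lem:touch}
Let $s\in\Omega$, and assume that $\gamma=\gamma_s$ is defined on $[0,\infty)$ and takes values in $\Hb$. Then $\gamma(v)\in\HH$ for all $v>0$.
\end{lem}

\begin{proof}
Suppose that $\gamma(v_0)=i\tau$ with $v_0>0$ and $\tau$ real. By injectivity $\tau\ne0$. The function $\re\gamma$ has a minimum at $v_0$, so $\gamma'(v_0)$ is purely imaginary and $\re\gamma''(v_0)\ge0$. By \eqref{eq:second},
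\[
\re\gamma''(v_0)=-|\gamma'(v_0)|^2\re\big(s+\psi'(i\tau)\big).
\]
Hence $\re(s+\psi'(i\tau))\le0$, and \eqref{eq:key} yields
\begin{equation}\label{eq:lambda}
\lambda:=\re\Big(s+\frac{\psi(i\tau)}{i\tau}\Big)\le0.
\end{equation}
Let $\theta_0\in(-\frac\pi2,\frac\pi2)$ be the argument of $L(s)$. By \eqref{eq:first}, the function
\[
\theta(v)=\theta_0+\im\big(s\gamma(v)+\psi(\gamma(v))\big)
\]
is a continuous argument of $\gamma'(v)$, and
\begin{equation}\label{eq:theta}
\theta(v_0)=\theta_0+\tau\lambda.
\end{equation}

We now locate $\theta(v_0)$ in a second way. On the triangle $0\le v\le w\le v_0$ consider the secant $(\gamma(w)-\gamma(v))/(w-v)$, interpreted as $\gamma'(v)$ when $v=w$. It is continuous and does not vanish. It therefore has a continuous argument $\Theta(v,w)$ with $\Theta(0,0)=\theta_0$, and then $\Theta(v,v)=\theta(v)$.

On the side $v=0$ the secant has non-negative real part, so $\Theta$ stays in $[-\frac\pi2,\frac\pi2]$ there. Thus $\Theta(0,v_0)=\frac\pi2$ if $\tau>0$, and $\Theta(0,v_0)=-\frac\pi2$ if $\tau<0$. On the side $w=v_0$ the secant has non-positive real part. Along that side $\Theta$ therefore stays in $[\frac\pi2,\frac{3\pi}2]$ if $\tau>0$, and in $[-\frac{3\pi}2,-\frac\pi2]$ if $\tau<0$.

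For $\tau>0$ we conclude that $\theta(v_0)\ge\frac\pi2$, whereas \eqref{eq:lambda} and \eqref{eq:theta} give $\theta(v_0)\le\theta_0<\frac\pi2$. For $\tau<0$ we conclude that $\theta(v_0)\le-\frac\pi2$, whereas they give $\theta(v_0)\ge\theta_0>-\frac\pi2$. Both cases are impossible.
\end{proof}

\begin{lem}\label{lem:good}
For every $s$ in $\Omega$ the curve $\gamma_s$ is defined on $[0,\infty)$, and
\begin{equation}\label{eq:good}
\gamma_s(v)\in\HH\quad\text{for all $v>0$},\qquad\lim_{v\to\infty}\frac{\gamma_s(v)^2}{v}=\frac2a.
\end{equation}
\end{lem}

\begin{proof}
Let $\Omega_0$ be the set of points of $\Omega$ for which the assertion holds. We show that $\Omega_0$ is non-empty, open, and closed in $\Omega$.

\emph{$\Omega_0$ is non-empty.} Let $\Sigma$ be the closed sector $|\arg t|\le\pi/8$, including its vertex. For $s>0$ and $t$ in $\Sigma$ we have $|s+at|\ge\max(s,a|t|)$. By \eqref{eq:growth} and Lemma~\ref{lem:ell}(ii), it follows that $(s+at)\ell(s,t)\to1$ as $s\to+\infty$, uniformly on $\Sigma$. Fix $s$ so large that the argument of this product has modulus less than $\pi/16$ on $\Sigma$.

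The argument of $s+at$ lies between $0$ and $\arg t$. Hence $\re\ell(s,t)>0$ on $\Sigma$, and the vector $\ell(s,t)$ points strictly into $\Sigma$ at every boundary point. So $\gamma_s$ stays in $\Sigma$, and it exists for all times because $\ell(s,\cdot)$ is bounded there. Its real part increases, and it tends to infinity because $\re\ell(s,\cdot)$ has a positive lower bound on compact subsets of $\Sigma$. Thus $\gamma_s$ enters the region $W$ of Lemma~\ref{lem:ell}(iii), and $s\in\Omega_0$.

\emph{$\Omega_0$ is open.} Let $s_0\in\Omega_0$, and apply Lemma~\ref{lem:ell}(iii) to a compact neighborhood $B$ of $s_0$. Choose $v_1$ with $\gamma_{s_0}(v_1)\in W$. As $s\to s_0$, the curves $\gamma_s$ converge to $\gamma_{s_0}$ in $C^1([0,v_1])$. The function $\re\gamma_{s_0}(v)/v$ is continuous and positive on $[0,v_1]$, its value at $0$ being $\re L(s_0)$. For $s$ near $s_0$ we therefore have $\re\gamma_s>0$ on $(0,v_1]$ and $\gamma_s(v_1)\in W$. So $s\in\Omega_0$.

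\emph{$\Omega_0$ is closed in $\Omega$.} Suppose that $s_m\in\Omega_0$ and $s_m\to s\in\Omega$. On compact subsets of its interval of existence, $\gamma_s$ is the uniform limit of the curves $\gamma_{s_m}$. It thus takes values in $\Hb$. Since $\ell(s,\cdot)$ is bounded on $\Hb$, the curve $\gamma_s$ exists for all times. By Lemma~\ref{lem:touch} it lies in $\HH$ for $v>0$.

We claim that $|\gamma_s(v)|\to\infty$. Otherwise $\gamma_s(v_k)\to t_*\in\Hb$ along a sequence $v_k\to\infty$. Then \eqref{eq:first} gives $\ell(s,t_*)=\lim_k\gamma_s'(v_k)=0$, and \eqref{eq:ell} gives $\partial_t\ell(s,t_*)=-1$. Hence there is a small closed disc in $\HH_\delta$, centered at $t_*$, on whose boundary
\[
\re\frac{\ell(s,t)}{t-t_*}<0.
\]
The same inequality holds with $s_m$ in place of $s$ when $m$ is large, so $\gamma_{s_m}$ cannot leave the disc once it is inside. But $\gamma_s$ enters the interior of the disc, and hence so does $\gamma_{s_m}$ for large $m$. This contradicts \eqref{eq:good} for $s_m$, and the claim follows.

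By Lemma~\ref{lem:ell}(iii) we now have $\re(\gamma_s^2)'\ge1/a$ for large $v$. So $\gamma_s$ enters $W$, and $s\in\Omega_0$.
\end{proof}

\begin{lem}\label{lem:proper}
The map $L\colon\Omega\to\HH$ is proper.
\end{lem}

\begin{proof}
Let $K\subset\HH$ be compact. The set $\{s\in\Omega\mid L(s)\in K\}$ is closed in $\C$, since $\Omega$ is a component of $\{\re L>0\}$. It remains to show that this set is bounded. Lemma~\ref{lem:ell}(ii) shows that $L(s)\to0$ as $s\to\infty$ in $\Hb$. So we only need to consider $s\in\Omega$ with $\re s<0$ and $L(s)\in K$.

Choose $\beta$ in $(0,\frac\pi4)$ such that $|\arg w|\le\frac\pi2-2\beta$ for all $w$ in $K$. Choose $r>0$ such that $|\psi(t)|\le\beta$ for $t\in\Hb$ with $|t|\le r$. Put $y(v)=e^{-s\gamma_s(v)}$. Then $y(0)=1$, and \eqref{eq:first} gives
\[
y'(v)=-sL(s)\,e^{\psi(\gamma_s(v))-v}.
\]
The number $-sL(s)$ has an argument $\omega$ with $|\omega|\le\pi-2\beta$. By Lemma~\ref{lem:good} there is a first time $v_1$ at which $|\gamma_s(v_1)|=r$. On $[0,v_1]$ the derivative $y'$ lies in the convex sector $|\arg w-\omega|\le\beta$, and hence so does $y-1$. This sector is contained in $|\arg w|\le\pi-\beta$. Consequently $y$ avoids $(-\infty,0]$ on $[0,v_1]$, and
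\[
\sin\beta\le|y(v_1)|\le1+3|sL(s)|.
\]
It follows that $-s\gamma_s(v_1)$ is the principal logarithm of $y(v_1)$, and so
\[
r|s|\le\pi+\log\frac1{\sin\beta}+\log\Big(1+3|s|\max_{w\in K}|w|\Big).
\]
This bounds $|s|$.
\end{proof}

We can now prove the representation announced in the introduction.

\begin{thm}\label{repr}
Let $\mu$ have an elementary exponent $\psi$. Then $is\mapsto i/L(s)$ extends $F_\mu$ to an analytic bijection of $i\Omega$ onto $\C^+$. In particular $\varphi_\mu$ extends analytically to $\C^+$. At the point $z=i/L(s)$, where $s\in\Omega$, we have
\begin{align}
\varphi_\mu(z)&=-i\int_0^\infty\psi'(\gamma_s(v))\,e^{-v}\,dv,\label{eq:rep1}\\
z+z\varphi_\mu'(z)&=i\Big(\int_0^\infty\gamma_s(v)\,e^{-v}\,dv\Big)^{-1}.\label{eq:rep2}
\end{align}
Moreover,
\begin{equation}\label{eq:two}
\im\varphi_\mu(z)\le0\quad\text{and}\quad\im\big(z\varphi_\mu'(z)\big)\ge0,\qquad(z\in\C^+).
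\end{equation}
\end{thm}

\begin{proof}
Let $s\in\Omega$, and let $f$ be either $f(t)=t$ or $f=\psi'$. By \eqref{eq:first},
\[
\int_0^{v_1}f(\gamma_s(v))\,e^{-v}\,dv=\frac1{L(s)}\int_0^{\gamma_s(v_1)}f(t)\,e^{-st-\psi(t)}\,dt.
\]
On the right we may integrate along $[0,|\gamma_s(v_1)|]$ and then along a circular arc. By \eqref{eq:good} we have $|\gamma_s(v_1)|\to\infty$ and $\arg\gamma_s(v_1)\to0$ as $v_1\to\infty$. By \eqref{eq:growth} the contribution of the arc tends to $0$. Therefore
\begin{equation}\label{eq:means}
\int_0^\infty\gamma_s(v)\,e^{-v}\,dv=-\frac{L'(s)}{L(s)},\qquad
\int_0^\infty\psi'(\gamma_s(v))\,e^{-v}\,dv=\frac1{L(s)}-s,
\end{equation}
where the second identity uses $\int_0^\infty(s+\psi'(t))e^{-st-\psi(t)}dt=1$.

The first integral in \eqref{eq:means} has positive real part by Lemma~\ref{lem:good}. So $L'$ has no zeros in $\Omega$. Together with Lemma~\ref{lem:proper}, this shows that $L\colon\Omega\to\HH$ is a covering map. Since $\Omega$ is connected and $\HH$ is simply connected, it is a bijection. The first assertion now follows from \eqref{eq:GL}. At $z=i/L(s)$ we have
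\[
\varphi_\mu(z)=is-\frac{i}{L(s)},\qquad z+z\varphi_\mu'(z)=\frac{F_\mu(is)}{F_\mu'(is)}=-i\,\frac{L(s)}{L'(s)}.
\]
Hence \eqref{eq:rep1} and \eqref{eq:rep2} follow from \eqref{eq:means}.

The first inequality in \eqref{eq:two} follows from \eqref{eq:rep1}, \eqref{eq:pos} and Lemma~\ref{lem:good}. In particular $\mu$ is FID. From \eqref{eq:LK} we get
\[
\varphi_\mu'(iy)=-\int_\R\frac{\varrho(dx)}{(iy-x)^2}\longrightarrow0,\qquad(y\to\infty).
\]
By \eqref{eq:rep2}, the function $P(z)=z+z\varphi_\mu'(z)$ maps $\C^+$ into itself, and we have just seen that $P(iy)/(iy)\to1$. The linear term in the Nevanlinna representation of $P$ is therefore $z$. So $\im P(z)\ge\im z$, which is the second inequality.
\end{proof}

\begin{rem}
If the quantile curve in \eqref{eq:rep1} is replaced by its tangent ray $v\mapsto iv/z$ at the origin, the right hand side becomes the Voiculescu transform of the Bercovici-Pata image of $\mu$ (cf.\ \cite{BNT04}). The difference between $\mu$ and that image is thus accounted for by the bending of the curve.
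\end{rem}

\section{Free selfdecomposability of the laws in $\calM$}\label{sec:main}

We need one further fact, namely \cite[Proposition~5.7]{BV93}: if $\mu_m\to\mu$ weakly, then there is a truncated cone on which all the Voiculescu transforms are defined and $\varphi_{\mu_m}\to\varphi_\mu$ locally uniformly.

\begin{thm}\label{main}
Every law $\mu$ in $\calM$ is freely selfdecomposable. Moreover, its free L\'evy measure has the form $\widetilde\kappa(x)x^{-2}\,dx$, where $\widetilde\kappa$ is non-decreasing on $(-\infty,0)$ and non-increasing on $(0,\infty)$. The same holds for every weak limit of laws in $\calM$.
\end{thm}

\begin{proof}
In either case, Lemma~\ref{lem:approx} provides laws $\mu_m$ with elementary exponents such that $\mu_m\to\mu$ weakly. By Theorem~\ref{repr} the functions $\varphi_{\mu_m}$ are analytic on $\C^+$ and satisfy \eqref{eq:two}. They take values in a closed half-plane and converge on an open set. By the theorems of Montel and Vitali they converge locally uniformly on $\C^+$. Hence $\varphi_\mu$ extends analytically to $\C^+$ and satisfies \eqref{eq:two}. It follows that $\calC_\mu$ extends to $\C^-$, and that
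\[
\im\calC_\mu'(1/z)=\im\varphi_\mu(z)-\im\big(z\varphi_\mu'(z)\big)\le0,\qquad(z\in\C^+).
\]
By Theorem~\ref{thm:HST}, $\mu$ is FSD.

The second inequality in \eqref{eq:two} says that $\im\varphi_\mu(rz)$ is non-decreasing in $r>0$. By Stieltjes inversion, the measures $-\frac1\pi\im\varphi_\mu(x+iy)\,dx$ converge vaguely, as $y\downarrow0$, to the measure $\varrho$ in \eqref{eq:LK}. For every non-negative $f$ in $C_c^\infty(\R)$ we therefore obtain
\[
\frac1r\int_\R f(x/r)\,\varrho(dx)\le\int_\R f(x)\,\varrho(dx),\qquad(r\ge1).
\]
Differentiating at $r=1$ gives $\int(xf(x))'\,\varrho(dx)\ge0$. So the distributional derivative of $\varrho$ is non-negative on $(-\infty,0)$ and non-positive on $(0,\infty)$. Thus $\varrho$ has a density $\widetilde\kappa$ on $\R\setminus\{0\}$ with the stated monotonicity.
\end{proof}

\begin{cor}
Let $(X_r)_{r\ge0}$ be a classical L\'evy process such that the law of $X_1$ is in $\calM$. Then $X_r$ has an FSD law for every $r$. So does every stochastic integral $\int f(r)\,dX_r$ with a deterministic integrand for which the integral exists.
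\end{cor}

\begin{proof}
For a step function $f$ the law of the integral is in $\calM$. The general integral is a limit in probability of such integrals.
\end{proof}

\begin{cor}
Every classical convolution of affine images of the laws in Examples~\ref{ex} is FSD. Furthermore, if $\mu_1,\dots,\mu_n\in\calM$ and $t_1,\dots,t_n>0$, then $\mu_1^{\boxplus t_1}\boxplus\dots\boxplus\mu_n^{\boxplus t_n}$ exists and is unimodal.
\end{cor}

\begin{proof}
The first claim holds because $\calM$ is closed under convolution and affine maps. The law in the second claim is FSD by Theorems~\ref{main} and~\ref{thm:HST}, and hence it is unimodal by \cite{HT16}.
\end{proof}

\begin{rem}
The power $x^2$ in \eqref{eq:class} cannot be replaced by $|x|^p$ with $p<2$. Indeed, choose $\alpha$ in $(0,1)$ with $\alpha\ge p-1$. The L\'evy density of the symmetric $\alpha$-stable law, multiplied by $|x|^p$, is completely monotone in $|x|$. The probability density of this law is positive at $0$. It is not real analytic there, since its derivative of order $2n$ has modulus $\Gamma((2n+1)/\alpha)/(\pi\alpha)$ in the standard normalization. So the law is not even FID (see \cite[Proposition~5.1]{BB05}).

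On the other hand, \eqref{eq:class} is only a sufficient condition. For instance, the one-sided $\frac12$-stable law is FID \cite{Has14} and lies outside $\calM$. We do not obtain a description of all laws that are infinitely divisible in both senses.
\end{rem}

\section{The free L\'evy measure of the normal distribution}\label{sec:normal}

For $\psi(t)=t^2/2$ the equation of the quantile curve becomes an equation known from random matrix theory. Let $\xi_{ij}=\xi_{ji}$, $1\le i\le j$, be independent standard Gaussian variables. We shall use the following standard result (see \cite{Shl96,AZ06}, and \cite{AEK19} for the equation).

\begin{thm}\label{thm:band}
Let $S$ be a continuous, symmetric and non-negative function on $[0,1]^2$. The empirical eigenvalue distribution of
\[
\Big(\xi_{ij}\sqrt{S(i/N,j/N)/N}\Big)_{i,j=1}^N
\]
converges weakly, in probability, to a symmetric probability measure $\sigma_S$ with second moment $\iint S$. For each $u>0$ we have $G_{\sigma_S}(iu)=-i\int_0^1g(x)\,dx$, where $g\colon[0,1]\to(0,1/u]$ is a measurable solution of
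\begin{equation}\label{eq:qve}
\frac1{g(x)}=u+\int_0^1S(x,y)\,g(y)\,dy.
\end{equation}
\end{thm}

\begin{thm}\label{normal}
The empirical eigenvalue distribution of
\[
Y_N=\bigg(\xi_{ij}\sqrt{\frac1{\max(i,j)}-\frac1N}\;\bigg)_{i,j=1}^N
\]
converges weakly, in probability, to a probability measure $\sigma$ with no atom at $0$, and
\[
\varphi_{N(0,1)}=G_\sigma.
\]
Thus the free L\'evy measure of $N(0,1)$ is $x^{-2}\sigma(dx)$.
\end{thm}

\begin{proof}
For $\psi(t)=t^2/2$, the function $L$ is a decreasing bijection of $\R$ onto $(0,\infty)$. Fix $u>0$, and let $s$ be the real number with $L(s)=1/u$. By \eqref{eq:quantile}, $\gamma(v)=\gamma_s(v)$ is the ordinary quantile of order $1-e^{-v}$ of the probability density $ue^{-st-t^2/2}$ on $(0,\infty)$. Put
\[
g(x)=\gamma'(-\log x),\qquad(0<x\le1).
\]
Then $g>0$, $g(1)=1/u$ and $\gamma(v)=\int_{e^{-v}}^1g(y)y^{-1}dy$.

By \eqref{eq:first} we have $e^{-v}/\gamma'(v)=ue^{-s\gamma(v)-\gamma(v)^2/2}$. This function tends to $0$ at infinity, and its derivative is $-e^{-v}(s+\gamma(v))$. Integrating from $v=-\log x$ to infinity and using Tonelli's theorem, we find
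\[
\frac1{g(x)}=s+\int_0^\infty\gamma(v+w)\,e^{-w}\,dw=s+\int_0^1\frac{g(y)}{\max(x,y)}\,dy.
\]
At $x=1$ this reads
\begin{equation}\label{eq:us}
u-s=\int_0^1g(y)\,dy.
\end{equation}
Subtracting, we see that $g$ solves \eqref{eq:qve} for the kernel
\[
S(x,y)=\frac1{\max(x,y)}-1\ge0.
\]
In particular $g\le1/u$.

Since $S$ is unbounded, we truncate it. For $\varepsilon$ in $(0,1)$ put
\[
S_\varepsilon(x,y)=\frac1{\max(x,y,\varepsilon)}-1=\int_\varepsilon^11_{\{x<r\}}1_{\{y<r\}}\frac{dr}{r^2}.
\]
This kernel is continuous and positive semidefinite, $S_\varepsilon\le S$, and $\iint(S-S_\varepsilon)=\varepsilon$. Let $g_\varepsilon$ and $\sigma_\varepsilon$ be given by Theorem~\ref{thm:band} for $S_\varepsilon$, and put $d=g-g_\varepsilon$. Regarding the kernels as integral operators, we obtain from the two equations that
\[
\frac{d}{g\,g_\varepsilon}=-S_\varepsilon d-(S-S_\varepsilon)g.
\]
Multiply by $d$ and integrate. Since $g$, $g_\varepsilon$ and $|d|$ are at most $1/u$, this gives
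\[
u^2\int_0^1d^2\le\int_0^1\frac{d^2}{g\,g_\varepsilon}\le\frac{\varepsilon}{u^2}.
\]
By \eqref{eq:us} it follows that $G_{\sigma_\varepsilon}(iu)\to i(s-u)$ as $\varepsilon\downarrow0$, for every $u>0$. The measures $\sigma_\varepsilon$ have second moments at most $\iint S=1$, so they are tight. Hence they converge weakly to a probability measure $\sigma$ with
\[
G_\sigma(iu)=i(s-u),\qquad(u>0).
\]
For large $u$, \eqref{eq:GL} gives $F_{N(0,1)}(is)=iu$, so that $i(s-u)=\varphi_{N(0,1)}(iu)$. Therefore $\varphi_{N(0,1)}=G_\sigma$. For $s<0$ we have $u=1/L(s)\le e^{-s^2/2}$. Letting $u\downarrow0$, so that $s\to-\infty$, we get $\sigma(\{0\})=\lim u(u-s)=0$.

Finally, let $Y_{N,\varepsilon}$ be the matrix of Theorem~\ref{thm:band} for the kernel $S_\varepsilon$. It differs from $Y_N$ only in entries with $i,j\le\varepsilon N$, and
\[
\mathbb E\Big[\frac1N\operatorname{Tr}(Y_N-Y_{N,\varepsilon})^2\Big]\le\frac1N\sum_{i,j\le\varepsilon N}\frac1{\max(i,j)}\le2\varepsilon.
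\]
By the Hoffman-Wielandt inequality, the expected squared $L^2$-Wasserstein distance between the two empirical eigenvalue distributions is at most $2\varepsilon$. Letting first $N\to\infty$ and then $\varepsilon\downarrow0$ completes the proof.
\end{proof}

\begin{rem}
The preceding proof uses the quantile curve only for real $s$, and it does not rely on Theorem~\ref{repr}. Since $G_\sigma$ maps $\C^+$ into $\C^-$, it is an independent proof that the normal distribution is FID. The positivity behind this fact is that of the variances $1/\max(i,j)-1/N$.
\end{rem}

\begin{rem}
Write $F=F_{N(0,1)}$. Then $z-F(z)=G_\sigma(F(z))$, which says that $z-F(z)$ is the Cauchy transform of the free convolution of $\sigma$ with the standard semicircle law (cf.\ \cite{BN08}). This convolution is the limiting eigenvalue distribution of $Y_N$ plus an independent Gaussian Wigner matrix, that is, of the Gaussian matrix with variances $1/\max(i,j)$. On the other hand $z-F(z)=F'(z)/F(z)$. So the same matrix realizes the measure $\tau_0$ in the theorem of Kerov \cite{Ker98} on which the argument of \cite[Section~3]{HST} is based.
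\end{rem}

\appendix

\section{Proofs of the technical lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
For real $y\ne0$, let $E$ be a standard exponential variable. Then
\[
\frac{t^2}{1+iyt}=\frac1{y^2}\,\mathbb E\big[1-e^{-ityE}-ityE\big]
\]
is the exponent of a centered compound Poisson law of variance $2$. For $y=0$ the left hand side is the exponent of $N(0,2)$. Hence $\int t^2(1+iyt)^{-1}m(dy)$ is the exponent of an infinitely divisible law for every finite measure $m$ on $\R$.

For fixed $t>0$ the function $\zeta\mapsto t^2/(1+\zeta t)$ is bounded and analytic on a neighborhood of $\Hb$. It is thus the Poisson integral of its values on $i\R$. Since
\[
\frac t\zeta\log(1+\zeta t)=\int_0^1\frac{t^2}{1+r\zeta t}\,dr,
\]
every elementary function is a mixture of the above kind plus a drift term. This proves the first assertion.

Let $\mathcal E$ be the weak closure of the set of laws with elementary exponents. It contains all normal laws and point masses, and it is closed under convolution and under the reflection $x\mapsto-x$. By L\'evy's continuity theorem, an infinitely divisible law is in $\mathcal E$ whenever its exponent is a pointwise limit of exponents of infinitely divisible laws in $\mathcal E$. It suffices to treat a law in $\calM$ with no Gaussian part and with $\kappa=0$ on $(-\infty,0)$.

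By Bernstein's theorem, $j(x)=\int_{[0,\infty)}e^{-rx}m_0(dr)$ for $x>0$. Since $\kappa(x)=\kappa(\infty)+\int_x^\infty y\,j(y)\,dy$ is finite, $m_0$ has no atom at $0$, and
\[
\kappa(x)=\int_{[0,\infty)}(1+rx)e^{-rx}\,m(dr),\qquad m(dr)=\kappa(\infty)\delta_0(dr)+r^{-2}m_0(dr).
\]
The measure $m$ is finite on compact sets, because $\kappa(1)<\infty$. For $r\ge0$ put
\[
\nu_r(dx)=\frac{(1+rx)e^{-rx}}{x^2}1_{(0,\infty)}(x)\,dx,\qquad
\psi_r(t)=\int\big(1-e^{-itx}-itx1_{(0,1]}(x)\big)\,\nu_r(dx).
\]
Then $\nu_r((x,\infty))=e^{-rx}/x$. For $r>0$, integration by parts and Frullani's integral give
\[
\int\big(1-e^{-itx}-itx\big)\,\nu_r(dx)=it\int_0^\infty(e^{-itx}-1)\frac{e^{-rx}}x\,dx=\frac1r\cdot\frac t\zeta\log(1+\zeta t)\Big|_{\zeta=i/r}.
\]
Let $\zeta\to i/r$ from within $\HH$, and let $a\downarrow0$. We find that $c\psi_r$ is the exponent of a law in $\mathcal E$ for all $c,r>0$.

Since $(1+rx)e^{-rx}\le1$, dominated convergence shows that $r\mapsto\psi_r(t)$ is continuous on $[0,\infty)$. Approximation by Riemann sums then shows that $\int_{[0,R]}\psi_r\,m(dr)$ is the exponent of a law in $\mathcal E$. As $R\to\infty$, these exponents converge by dominated convergence to the exponent of the given law, up to a drift term.
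\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ell}]
(i) For $t$ in a compact subset of $\HH_\delta$ we have $\re\psi(t+x)=\frac a2x^2+O(x\log x)$ as $x\to\infty$. So the integral defining $\ell$ converges locally uniformly, and $\ell$ is analytic. The function
\[
e^{-st-\psi(t)}\ell(s,t)=\int_0^\infty e^{-s(t+x)-\psi(t+x)}\,dx
\]
has $t$-derivative $-e^{-st-\psi(t)}$. This is \eqref{eq:ell}.

(ii) Let $\re s\ge-b$ and $t\in\Hb$, and put
\[
h(x)=e^{-sx-\psi(t+x)+\psi(t)},\qquad D(x)=\psi'(t+x)-\psi'(t).
\]
By \eqref{eq:pos} we have $|h(x)|\le e^{bx-ax^2/2}$, which bounds $\ell$. If $C$ is a bound for $|\psi''|$ on $\Hb$, then $|D'(x)|\le C$ and $|D(x)|\le Cx$. Now $h'=-(A+D)h$. Integrating $h'$ and $(Dh)'$ over $(0,\infty)$ gives
\[
A\,\ell(s,t)=1-\int_0^\infty Dh\,dx,\qquad A\int_0^\infty Dh\,dx=\int_0^\infty(D'-D^2)h\,dx.
\]
Hence
\[
|A|\,|A\,\ell(s,t)-1|\le\int_0^\infty(C+C^2x^2)\,e^{bx-ax^2/2}\,dx.
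\]

(iii) By (ii) and \eqref{eq:growth}, we have $2t\,\ell(s,t)\to2/a$ as $t\to\infty$ in $\Hb$, uniformly for $s$ in $B$. This gives $R$. Along a solution, $(\gamma^2)'=2\gamma\,\ell(s,\gamma)$. Points of $\overline W$ have modulus at least $R$, so $\re(\gamma^2)$ increases at rate at least $1/a$ while $\gamma$ is in $\overline W$. The solution therefore cannot leave $W$. It exists for all later times because $\ell(s,\cdot)$ is bounded on $\Hb$, and it tends to infinity. Consequently $(\gamma^2)'\to2/a$, and so $\gamma(v)^2/v\to2/a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEK19}
Ajanki, Oskari, Erd\H{o}s, L\'aszl\'o and Kr\"uger, Torben.
Quadratic vector equations on complex upper half-plane.
{\it Mem. Amer. Math. Soc.} {\bf 261} (2019), no. 1261.

\bibitem{AZ06}
Anderson, Greg W. and Zeitouni, Ofer.
A CLT for a band matrix model.
{\it Probab. Theory Related Fields} {\bf 134} (2006), 283--338.

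\bibitem{AH13}
Arizmendi, Octavio and Hasebe, Takahiro.
On a class of explicit Cauchy-Stieltjes transforms related to monotone stable and free Poisson laws.
{\it Bernoulli} {\bf 19} (2013), 2750--2767.

\bibitem{AH16}
Arizmendi, Octavio and Hasebe, Takahiro.
Classical scale mixtures of Boolean stable laws.
{\it Trans. Amer. Math. Soc.} {\bf 368} (2016), 4873--4905.

\bibitem{BN97}
Barndorff-Nielsen, Ole E.
Normal inverse Gaussian distributions and stochastic volatility modelling.
{\it Scand. J. Statist.} {\bf 24} (1997), 1--13.

\bibitem{BNT02}
Barndorff-Nielsen, Ole E. and Thorbj{\o}rnsen, Steen.
Self-decomposability and L\'evy processes in free probability.
{\it Bernoulli} {\bf 8} (2002), 323--366.

\bibitem{BNT04}
Barndorff-Nielsen, Ole E. and Thorbj{\o}rnsen, Steen.
A connection between free and classical infinite divisibility.
{\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} {\bf 7} (2004), 573--590.

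\bibitem{BB05}
Belinschi, Serban T. and Bercovici, Hari.
Partially defined semigroups relative to multiplicative free convolution.
{\it Int. Math. Res. Not.} (2005), no. 2, 65--101.

\bibitem{BBLS}
Belinschi, Serban T., Bo\.zejko, Marek, Lehner, Franz and Speicher, Roland.
The normal distribution is $\boxplus$-infinitely divisible.
{\it Adv. Math.} {\bf 226} (2011), 3677--3698.

\bibitem{BN08}
Belinschi, Serban T. and Nica, Alexandru.
On a remarkable semigroup of homomorphisms with respect to free multiplicative convolution.
{\it Indiana Univ. Math. J.} {\bf 57} (2008), 1679--1713.

\bibitem{BP99}
Bercovici, Hari and Pata, Vittorino.
Stable laws and domains of attraction in free probability theory. With an appendix by Philippe Biane.
{\it Ann. of Math. (2)} {\bf 149} (1999), 1023--1060.

\bibitem{BV93}
Bercovici, Hari and Voiculescu, Dan.
Free convolution of measures with unbounded support.
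{\it Indiana Univ. Math. J.} {\bf 42} (1993), 733--773.

\bibitem{BH13}
Bo\.zejko, Marek and Hasebe, Takahiro.
On free infinite divisibility for classical Meixner distributions.
{\it Probab. Math. Statist.} {\bf 33} (2013), 363--375.

\bibitem{Gro76}
Grosswald, Emil.
The Student $t$-distribution of any degree of freedom is infinitely divisible.
{\it Z. Wahrsch. Verw. Gebiete} {\bf 36} (1976), 103--109.

\bibitem{Has14}
Hasebe, Takahiro.
Free infinite divisibility for beta distributions and related ones.
{\it Electron. J. Probab.} {\bf 19} (2014), no. 81.

\bibitem{Has16}
Hasebe, Takahiro.
Free infinite divisibility for powers of random variables.
{\it ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 13} (2016), 309--336.

\bibitem{HS17}
Hasebe, Takahiro and Sakuma, Noriyoshi.
Unimodality for free L\'evy processes.
{\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 53} (2017), 916--936.

\bibitem{HST}
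Hasebe, Takahiro, Sakuma, Noriyoshi and Thorbj{\o}rnsen, Steen.
The normal distribution is freely selfdecomposable.
{\it Int. Math. Res. Not.} (2019), no. 6, 1758--1787. arXiv:1701.00409.

\bibitem{HT16}
Hasebe, Takahiro and Thorbj{\o}rnsen, Steen.
Unimodality of the freely selfdecomposable probability laws.
{\it J. Theoret. Probab.} {\bf 29} (2016), 922--940.

\bibitem{HU23}
Hasebe, Takahiro and Ueda, Yuki.
On the free L\'evy measure of the normal distribution.
arXiv:2303.13926 (2023).

\bibitem{Hopf}
Hopf, Heinz.
\"Uber die Drehung der Tangenten und Sehnen ebener Kurven.
{\it Compositio Math.} {\bf 2} (1935), 50--62.

\bibitem{Ker98}
Kerov, Sergei.
Interlacing measures.
In: {\it Kirillov's Seminar on Representation Theory}, Amer. Math. Soc. Transl. Ser. 2, vol. 181 (1998), 35--83.

\bibitem{Kw19}
Kwa\'snicki, Mateusz.
Fluctuation theory for L\'evy processes with completely monotone jumps.
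{\it Electron. J. Probab.} {\bf 24} (2019), no. 40.

\bibitem{Rog83}
Rogers, L. C. G.
Wiener-Hopf factorization of diffusions and L\'evy processes.
{\it Proc. London Math. Soc. (3)} {\bf 47} (1983), 177--191.

\bibitem{Ros07}
Rosi\'nski, Jan.
Tempering stable processes.
{\it Stochastic Process. Appl.} {\bf 117} (2007), 677--707.

\bibitem{Shl96}
Shlyakhtenko, Dimitri.
Random Gaussian band matrices and freeness with amalgamation.
{\it Int. Math. Res. Not.} (1996), no. 20, 1013--1025.

\bibitem{Wat}
Watson, George N.
{\it A Treatise on the Theory of Bessel Functions}, second edition.
Cambridge University Press (1944).

\end{thebibliography}
\end{document}
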